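\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\weakstar}{\overset{\ast}{\rightharpoonup}}

\title[Relaxation in supercritical Fokker--Planck equations]
{Relaxation in $L^1$-supercritical Fokker--Planck equations: A proof by barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

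\begin{abstract}
Isotropic solutions of $\partial_tf=\nabla\cdot(\nabla f+vf(1+f^\gamma))$ can develop a point mass at the origin in finite time. In the range $\frac2\gamma<d<2+\frac2\gamma$, which contains the 3D Kaniadakis--Quarati model, Hopf continued them beyond blow-up, determined their singularity profile and proved that they converge to the minimiser of the free energy. We give short, self-contained proofs of these results. The long-time limit is identified by comparing the partial mass function with two explicit barriers that move at constant speed. This requires neither the dissipation of free energy nor a lower bound on the singularity.
\end{abstract}

\maketitle

\section{Introduction}

We study non-negative isotropic solutions of
\begin{equation}\label{eq:fp}
\partial_tf=\nabla\cdot\big(\nabla f+vh(f)\big),\quad t>0,\ v\in\R^d,\qquad f(0)=\fin,
\end{equation}
where $h(s)=s+s^{\gamma+1}$ and $\gamma\ge1$. For $\gamma=1$ this is the model of Kaniadakis and Quarati~\cite{KQ} for a gas of bosons. Its free energy is
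\[
\mathcal H(f)=\int_{\R^d}\Big(\frac{|v|^2}2f+\Phi(f)\Big)\dd v,\qquad
\Phi(s)=-\frac1\gamma\int_0^s\log(1+\sigma^{-\gamma})\,\dd\sigma,
\]
and a point mass at the origin does not contribute to it: $\mathcal H(a\delta_0+f\mathcal L^d)=\mathcal H(f)$. The functions
\[
g_\theta(r)=\big(\ee^{\gamma(r^2/2+\theta)}-1\big)^{-1/\gamma},\qquad\theta\ge0,
\]
solve $g_\theta'+rh(g_\theta)=0$ and are thus radial steady states. The largest of them, $g_c:=g_0$, is unbounded. Its mass $m_c=\int g_c(|v|)\,\dd v$ is finite exactly when $d>\frac2\gamma$. By~\cite[Theorem~3.1]{BGT}, the unique minimiser of $\mathcal H$ among non-negative measures of mass $m>0$ is
\begin{equation}\label{eq:min}
\mu_{\min}=(m-m_c)_+\,\delta_0+f_{\min}\mathcal L^d,\qquad f_{\min}(v)=g_\theta(|v|),
\end{equation}
where $\theta\ge0$ is determined by $\int f_{\min}=\min\{m,m_c\}$. We will use only the formula~\eqref{eq:min}, not the minimising property.

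For $\gamma=1$, solutions are globally regular in two dimensions~\cite{CCLR} and can blow up in three~\cite{Tos}. Carrillo, Hopf and Rodrigo~\cite{CHR} continued solutions beyond blow-up for $d=1$, $\gamma>2$, and proved their convergence to $\mu_{\min}$. Hopf~\cite{Hop} did so for isotropic data in the range $\frac2\gamma<d<2+\frac2\gamma$. The main obstacle is that a point mass might persist next to a bounded steady state $g_\theta$, $\theta>0$. In~\cite{Hop} this is excluded in three stages. First, the space profile of all singularities is determined, by a bootstrap over a range of power laws and an iteration of localised smoothing estimates. Next, the profile is used to prove an energy dissipation identity. Finally, the identity yields stationary limit points, among which the profile selects $\mu_{\min}$.

Our proof replaces this chain by a direct comparison. The function $g_c/2$ carries an outward flux through every sphere, and this flux stays away from zero as the sphere shrinks. Mixing a small amount of $g_c/2$ into $f_{\min}$ therefore gives a barrier that drains excess mass from the origin at a constant rate. A steady state shifted slightly outwards carries an inward flux and gives the opposite barrier. Together they identify the limit. The same mixing device also shortens the proof of the profile theorem.

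The approximation scheme, the comparison principle for its partial mass function, the resulting flux bound and the idea of reading this bound as an ordinary differential inequality are all due to Hopf~\cite{Hop}, building on~\cite{CHR}. We reprove what we need of them. Partial mass functions are a standard tool in chemotaxis~\cite{JL}. Convex combinations with a strict subsolution (see Ishii~\cite{Ish}) and barriers that are linear in time are familiar from Hamilton--Jacobi equations. Indeed, the gain and loss of a point mass resemble the loss and recovery of boundary conditions studied by Porretta and Souplet~\cite{PS}, who also derive space profiles from a bound on the time derivative. The contribution of this paper is the barrier argument of Section~\ref{sec:long} and the shortened analysis of Section~\ref{sec:profile}.

\subsection{Main results}

The following hypotheses are in force throughout.
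\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} Parameters: $\gamma\ge1$, $d\in\mathbb N$ and $\frac2\gamma<d<2+\frac2\gamma$.
\item\label{H2} Initial data: $\fin\in L^\infty_d\cap L^1_3$ is non-negative and isotropic, with mass $m>0$.
\end{enumerate}
The weighted spaces are defined in Section~\ref{ssec:not}. The hypotheses of~\cite{Hop} are the same, except that $L^1_3$ is replaced there by its subspace $L^1_{2d+1}$.

\smallskip\noindent\textbf{Approximation scheme.}
As in~\cite{Hop}, let $\eta$ be any even Lipschitz function, smooth away from $0$, such that $\eta(s)=s^\gamma$ on $[0,1]$, $\eta$ is constant on $[2,\infty)$, and $\eta(s)/s^\gamma$ is non-increasing for $s>0$. For $\ve\in(0,1]$ put $\vt_\ve(s)=s\,\ve^{-\gamma}\eta(\ve s)$ and $h_\ve(s)=s+\vt_\ve(s)$. Then
\begin{equation}\label{eq:h}
s\le h_\ve(s)\le h_{\ve'}(s)\le h(s)\quad(s\ge0,\ \ve'\le\ve),\qquad h_\ve=h\ \text{ on }[0,\ve^{-1}],
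\end{equation}
and $|\vt_\ve'(s)|\le C\min\{|s|^\gamma,\ve^{-\gamma}\}$. Let $f_\ve$ be the mild solution (Lemma~\ref{l:mild}) of
\begin{equation}\label{eq:reg}
\partial_tf_\ve=\nabla\cdot\big(\nabla f_\ve+vh_\ve(f_\ve)\big),\qquad f_\ve(0)=\fin.
\end{equation}

\begin{proposition}[Limiting measure]\label{p:lim}
Let $U=\R^d\setminus\{0\}$. As $\ve\downarrow0$, the functions $f_\ve$ converge in $C^{1,2}_\loc((0,\infty)\times U)$ to a classical solution $f(t,v)=g(t,|v|)\ge0$ of the equation in~\eqref{eq:fp}. For every $t>0$,
\[
f_\ve(t)\mathcal L^d\weakstar\mu_t:=a(t)\delta_0+f(t)\mathcal L^d,\qquad a(t):=m-\int_{\R^d}f(t)\ge0.
\]
\end{proposition}

Thus $\mu_t$ is the curve constructed in~\cite[Proposition~1.1]{Hop}. The next two statements are Theorems~1.2 and~1.7 of that paper.

\begin{theorem}[Universal space profile]\label{t:profile}
There are $K<\infty$ and $r_*\in(0,1]$ such that
\begin{equation}\label{eq:upper}
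g(t,r)\le g_c(r)+Kr^{2-d}\qquad\text{for all }t>0,\ 0<r<r_*.
\end{equation}
Moreover, each $\hat t>0$ satisfies one of the following alternatives.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is an open interval $I\ni\hat t$ such that $f$ is bounded and smooth on $I\times\R^d$, and $a=0$ on $I$.
\item $|g(\hat t,r)-g_c(r)|\le Kr^{2-d}$ for $0<r<r_*$.
\end{enumerate}
In particular, \textup{(ii)} holds whenever $\mu_{\hat t}(\{0\})>0$.
\end{theorem}

To recover the formulation in~\cite{Hop}, let $A$ be the truncation of $r^{d-2}(g-g_c)$ at the levels $\pm K$. This function is bounded and continuous. On $(0,r_*)$ we have $g\le g_c+Ar^{2-d}$ at all times, with equality in case~(ii).

\begin{theorem}[Convergence to the minimiser]\label{t:main}
As $t\to\infty$,
\[
f(t)\to f_{\min}\quad\text{in }C^2_\loc(U)\text{ and in }L^p(\R^d)\text{ for all }p\in[1,\tfrac{\gamma d}2),
\]
$\mu_t(\{0\})\to\mu_{\min}(\{0\})$, and $\mathcal H(\mu_t)\to\mathcal H(\mu_{\min})$. In particular, $\mu_t\to\mu_{\min}$ in total variation, and hence weakly-$\ast$.
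\end{theorem}

\subsection{Outline}
Section~\ref{sec:scheme} treats the scheme and proves Proposition~\ref{p:lim}. Theorem~\ref{t:profile} is proved in Section~\ref{sec:profile} and Theorem~\ref{t:main} in Section~\ref{sec:long}. The latter needs only the bound~\eqref{eq:upper} from Section~\ref{sec:profile}, so a reader interested in relaxation can skip Sections~\ref{ssec:below} and~\ref{ssec:profile}.

\subsection{Notations}\label{ssec:not}
\begin{itemize}[leftmargin=1.5em]
\item $\jv=(1+|v|^2)^{1/2}$, and $L^p_k$ is the space with norm $\|\jv^ku\|_{L^p(\R^d)}$.
\item $\weakstar$ denotes convergence of measures against bounded continuous functions.
\item $B_r$ is the open ball of radius $r$ about $0$, $c_d$ is the area of $\partial B_1$, and $\tilde m=m/c_d$.
\item $\dd\omega=r^{d-1}\dd r$, and a prime on a radial function denotes $\partial_r$.
\item Constants $C$ may change from line to line. They never depend on $\ve$.
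\end{itemize}

\section{Approximation scheme}\label{sec:scheme}

Besides the maximum principle, we use two classical interior estimates. Both follow from the $L^p$ and Schauder theory in~\cite[Chapters~III and~IV]{LSU}.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} If $u$ is a classical solution of $\partial_tu=\Delta u+b\cdot\nabla u+cu$ in $(-1,0]\times B_1$, where $|b|,|c|\le L$, then $|\nabla u(0,0)|\le C(L,d)\sup|u|$.
\item\label{R2} A distributional solution of the equation in~\eqref{eq:reg} with $|u|\le L$ on a bounded cylinder is classical there. On compact subsets, $u$, $\nabla u$, $\nabla^2u$ and $\partial_tu$ obey H\"older bounds that are uniform in $\ve$ and under translations in time.
\end{enumerate}
The uniformity in~\ref{R2} holds because $h_\ve'$ is bounded and Lipschitz on $[-L,L]$, uniformly in $\ve$.

\subsection{Mild solutions}
This subsection is standard; compare~\cite{CLR,Hop}. Let $X=L^\infty_d\cap L^1$. The linear Fokker--Planck semigroup is $S_tu(v)=\ee^{dt}(G_t*u)(\ee^tv)$, where $G_t$ is the centred Gaussian density of variance $\ee^{2t}-1$. For $0<t\le1$ and $p\ge1$, Young's inequality and $\langle v+w\rangle\le2\jv\langle w\rangle$ give
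\begin{align}
\|S_tu\|_X&\le C\|u\|_X,&\|S_t\nabla\cdot F\|_X&\le Ct^{-\frac12}\|F\|_X,\label{eq:S1}\\
\|S_tu\|_{L^\infty}&\le Ct^{-\frac d2}\|u\|_{L^1},&\|S_t\nabla\cdot F\|_{L^\infty}&\le Ct^{-\frac12-\frac d{2p}}\|F\|_{L^p}.\label{eq:S2}
\end{align}
A mild solution of~\eqref{eq:reg} is a function $f_\ve\in C([0,\infty);L^1)$, locally bounded in time with values in $X$, such that $f_\ve(0)=\fin$ and
\begin{equation}\label{eq:duh}
f_\ve(t)=S_{t-t'}f_\ve(t')+\int_{t'}^tS_{t-s}\nabla\cdot\big(v\,\vt_\ve(f_\ve(s))\big)\,\dd s,\qquad0\le t'<t.
\end{equation}

\begin{lemma}[Well-posedness and short-time bounds]\label{l:mild}
Problem~\eqref{eq:reg} has a unique mild solution. It is non-negative, isotropic, of mass $m$, and classical for $t>0$. There are $\tau\in(0,1]$ and $C_0$, independent of $\ve$, such that
\begin{equation}\label{eq:short}
f_\ve\le C_0\jv^{-d}\ \text{ for }t\in[0,2\tau],\qquad|\nabla f_\ve|\le C_0\jv^{1-d}\ \text{ for }t\in[\tau,2\tau].
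\end{equation}
\end{lemma}

\begin{proof}
Since $|\vt_\ve'(s)|\le C|s|^\gamma$ and $d\gamma\ge1$, the map $u\mapsto v\vt_\ve(u)$ is Lipschitz on bounded subsets of $X$, uniformly in $\ve$. By~\eqref{eq:S1} and the contraction principle there is a unique local solution, whose existence time $2\tau$ and $X$-norm are controlled by $\|\fin\|_X$ alone. It is isotropic by uniqueness, has integral $m$ by~\eqref{eq:duh}, and is classical by~\ref{R2}.

As $h_\ve$ is globally Lipschitz, the usual $L^1$ comparison argument applies: one tests Kato's inequality with a cut-off $\chi(v/R)$ and lets $R\to\infty$. Now $0$ is a solution, and $C\ee^{\Lambda t}\jv^{-d}$ is a supersolution for large $\Lambda=\Lambda(\ve)$. Hence $0\le f_\ve\le C\ee^{\Lambda t}\jv^{-d}$, so the $X$-norm cannot blow up and the solution is global.

For the gradient bound let $t\in[\tau,2\tau]$, $v\in\R^d$ and $\ell=\sqrt\tau/\jv$. Write the equation as $\partial_tf_\ve=\Delta f_\ve+h_\ve'(f_\ve)\,v\cdot\nabla f_\ve+d\,h_\ve(f_\ve)$. By the first bound in~\eqref{eq:short}, the function $u(s,x)=f_\ve(t+\ell^2s,v+\ell x)$ satisfies the hypotheses of~\ref{R1} with a fixed $L$, and $u\le C\jv^{-d}$. Thus $\ell|\nabla f_\ve(t,v)|\le C\jv^{-d}$.
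\end{proof}

\subsection{Uniform bounds}
The inward flux of a radial function $q=q(r)\ge0$ is
\[
J[q]=r^{d-1}\big(q'+rh(q)\big),\qquad\text{respectively}\qquad J_\ve[q]=r^{d-1}\big(q'+rh_\ve(q)\big).
\]
Note that $J$ is convex in $q$, that $J_\ve\le J$, and that $J[g_\theta]=0$. Moreover, $r^2g_c^\gamma\le\frac2\gamma$, and $r^2g_c^\gamma\to\frac2\gamma$ as $r\to0$. Since $d<2+\frac2\gamma$, it follows that
\begin{equation}\label{eq:half}
J[g_c/2]=-\tfrac12(1-2^{-\gamma})\,r^dg_c^{\gamma+1}\quad\text{is negative and tends to $-\infty$ as }r\to0.
\end{equation}

Write $f_\ve(t,v)=g_\ve(t,|v|)$ and $M_\ve(t,r)=\int_0^rg_\ve(t)\,\dd\omega$. This partial mass function is continuous on $[0,\infty)\times[0,\infty]$, with $M_\ve(t,0)=0$ and $M_\ve(t,\infty)=\tilde m$. By the divergence theorem, it solves
\begin{equation}\label{eq:M}
\partial_tM_\ve=J_\ve[r^{1-d}M_\ve'].
\end{equation}
Sub- and supersolutions of~\eqref{eq:M} are defined by replacing $=$ with $\le$ and $\ge$.

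\begin{lemma}[Comparison]\label{l:comp}
Let $0\le\rho<R\le\infty$. Let $P$ and $Q$ be continuous on $[t_0,t_1]\times[\rho,R]$, and let them be a classical sub- and supersolution of~\eqref{eq:M}, respectively, in $(t_0,t_1]\times(\rho,R)$. If $P\le Q$ at $t=t_0$, at $r=\rho$ and at $r=R$, then $P\le Q$ everywhere.
\end{lemma}

\begin{proof}
Otherwise, for small $\delta>0$, the function $P-Q-\delta(t-t_0)$ has a positive maximum in $(t_0,t_1]\times(\rho,R)$. At that point $P'=Q'$ and $P''\le Q''$, so that
\[
\delta\le\partial_t(P-Q)\le J_\ve[r^{1-d}P']-J_\ve[r^{1-d}Q']=P''-Q''\le0,
\]
which is absurd.
\end{proof}

\begin{proposition}[Uniform bounds]\label{p:bounds}
We have $M_\ve\le M_{\ve'}$ for $\ve'\le\ve$. There are constants $K,C>0$ such that, for all $\ve\in(0,1]$ and $r>0$,
\begin{align}
\tilde m-M_\ve(t,r)&\le Kr^{-3}&&\text{for }t\ge0,\label{eq:tail}\\
|J_\ve[g_\ve(t)](r)|&\le K&&\text{for }t\ge\tau,\label{eq:flux}\\
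g_\ve(t,r)&\le Cr^{-d}&&\text{for }t\ge0.\label{eq:rd}
\end{align}
\end{proposition}

\begin{proof}
By~\eqref{eq:h}, $M_{\ve'}$ is a supersolution of~\eqref{eq:M}. Lemma~\ref{l:comp} gives the first claim.

For~\eqref{eq:tail} let $\rho=\sqrt{d+3}$ and $P=\tilde m-Kr^{-3}$. If $K$ is large, then $P\le0$ for $r\le\rho$, and $P\le M_\ve(0,\cdot)$ because $\fin\in L^1_3$. The function $p=r^{1-d}P'=3Kr^{-d-3}$ satisfies $J_\ve[p]\ge r^{d-1}(p'+rp)\ge0$ for $r\ge\rho$. Hence $P\le M_\ve$, by comparison on $[\rho,\infty]$.

For $t\in[\tau,2\tau]$, the bound~\eqref{eq:flux} follows from~\eqref{eq:short} after enlarging $K$. By~\eqref{eq:M}, this gives $|M_\ve(\tau+s,r)-M_\ve(\tau,r)|\le Ks$ for $0<s\le\tau$. The functions $M_\ve(t+s,r)\pm Ks$ also solve~\eqref{eq:M}. By comparison on $[0,\infty]$, we obtain $|M_\ve(t+s,r)-M_\ve(t,r)|\le Ks$ for all $t\ge\tau$. Dividing by $s$ and letting $s\to0$ proves~\eqref{eq:flux}.

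For $t\le\tau$, the bound~\eqref{eq:rd} is contained in~\eqref{eq:short}. For $t\ge\tau$ put $y=r^dg_\ve$. Then $y(0)=0$, and~\eqref{eq:flux} together with $h_\ve(s)\ge s$ gives $y'+ry\le dM_\ve'+Kr$. Multiplying by $\ee^{r^2/2}$ and integrating, we find $y\le dM_\ve+K\le d\tilde m+K$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Proposition~\ref{p:lim}]
By~\eqref{eq:rd} and~\ref{R2}, the family $(f_\ve)$ is relatively compact in $C^{1,2}_\loc((0,\infty)\times U)$, and its limit points as $\ve\downarrow0$ are isotropic classical solutions. The monotone limit $M=\lim_{\ve\downarrow0}M_\ve$ determines their integrals over all centred annuli. So there is only one limit point $f$. By~\eqref{eq:tail}, $f_\ve(t)\to f(t)$ in $L^1(\R^d\setminus B_r)$ for each $r>0$. Since the total mass is always $m$, the remaining mass concentrates at the origin, as claimed.
\end{proof}

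We record that $M(t,r)=\mu_t(B_r)/c_d$ for $r>0$, and that \eqref{eq:tail}--\eqref{eq:rd} also hold with $M,J,g$ in place of $M_\ve,J_\ve,g_\ve$.

\section{Universal space profile}\label{sec:profile}

Put $g^\pm=g_c\pm Kr^{2-d}$, with $K$ from Proposition~\ref{p:bounds}. By~\ref{H1}, $g^\pm/g_c\to1$ as $r\to0$. Hence $r^2h'(\xi)\to2+\frac2\gamma$ for any $\xi=\xi(r)$ between $g^-$ and $g^+$. The mean value theorem and $J[g_c]=0$ give
\[
J[g^\pm]=\pm K\big(2-d+r^2h'(\xi)\big)\longrightarrow\pm K\big(4+\tfrac2\gamma-d\big)\qquad\text{as }r\to0.
\]
Recall that $d<2+\frac2\gamma$. Using also~\eqref{eq:half}, we can fix $r_*\in(0,1]$ such that on $(0,r_*]$
\begin{equation}\label{eq:rstar}
g^-\ge C_0,\qquad r^2h'(g_c)\ge d,\qquad J[g^+]>K,\qquad J[g^-]<-K,\qquad J[g_c/2]<-K.
\end{equation}

\subsection{Upper bound}

\begin{proof}[Proof of~\eqref{eq:upper}]
For $t\le\tau$ we have $g\le C_0\le g^+$ on $(0,r_*)$. Let $t>\tau$ and $w=g(t)-g^+$. At every point of $(0,r_*)$ where $w\ge0$, the bounds \eqref{eq:flux} and \eqref{eq:rstar} and the convexity of $h$ give
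\[
0>J[g]-J[g^+]\ge r^{d-1}w'+r^dh'(g_c)w\ge r^{-1}(r^dw)'.
\]
If $w(r_0)>0$ for some $r_0<r_*$, it follows that $r^dw\ge r_0^dw(r_0)>0$ on all of $(0,r_0)$. This is impossible, because $f(t)$ is integrable.
\end{proof}

\subsection{Regularity below the profile}\label{ssec:below}

\begin{proposition}[Regularity criterion]\label{p:crit}
Let $\hat t>\tau$, and suppose that $g(\hat t,r_0)<g^-(r_0)$ for some $r_0\in(0,r_*)$. Then there is an open interval $I\ni\hat t$ such that $f_\ve$ is bounded on $I\times\R^d$, uniformly for small $\ve$.
\end{proposition}

\begin{proof}
In this proof, constants may depend on $\hat t$ and $r_0$.

\smallskip\noindent\emph{Step 1: a subcritical bound.}
Choose $\lambda\in(0,1)$ so small that $q=(1-\lambda)g^-+\lambda g_c/2$ still satisfies $g(\hat t,r_0)<q(r_0)$. Then $g_\ve(t,r_0)<q(r_0)$ for all small $\ve$ and all $t$ in an open interval $I_0\subset(\tau,\infty)$ containing $\hat t$. Fix such $\ve$ and $t$. By convexity, \eqref{eq:rstar} and~\eqref{eq:flux},
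\begin{equation}\label{eq:chain}
J[q]<-K\le J_\ve[g_\ve]\le J[g_\ve]\qquad\text{on }(0,r_0].
\end{equation}
So $g_\ve-q$ has a positive derivative at each of its zeros in $(0,r_0]$. As it is negative at $r_0$, it has no such zero. Therefore $g_\ve\le q\le\kappa g_c$ on $(0,r_0]$, where $\kappa=1-\lambda/2<1$.

Pick $\alpha$ with $\max\{d-2,\frac2\gamma\kappa^\gamma\}<\alpha<\frac2\gamma$, and then $r_1\in(0,r_0]$ with $r_1^2+\frac2\gamma\kappa^\gamma\le\alpha$. On $(0,r_1]$ we have $r^2h(g_\ve)=(r^2+r^2g_\ve^\gamma)g_\ve\le\alpha g_\ve$. Hence, by~\eqref{eq:chain},
\[
(r^\alpha g_\ve)'\ge r^{\alpha+1-d}J[g_\ve]\ge-Kr^{\alpha+1-d}.
\]
The right-hand side is integrable at $0$. Integrating from $r$ to $r_1$ and using~\eqref{eq:rd}, we obtain
\begin{equation}\label{eq:sub}
f_\ve(t,v)\le C\min\{|v|^{-\alpha},|v|^{-d}\}\qquad\text{for }t\in I_0.
\end{equation}

\smallskip\noindent\emph{Step 2: boundedness.}
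Since $\alpha\gamma<2<d\gamma$, the bound~\eqref{eq:sub} shows that $|v|f_\ve(t)^\gamma$ is bounded in $L^p(\R^d)$ for some $p>d$. Thus $\|v\vt_\ve(f_\ve(t))\|_{L^p}\le C\|f_\ve(t)\|_{L^\infty}$ on $I_0$. Take $t_0<\hat t<t_1$ in $I_0$ with $t_1-t_0\le1$, and set
\[
N_\ve=\sup_{t_0<t\le t_1}(t-t_0)^{d/2}\|f_\ve(t)\|_{L^\infty},
\]
which is finite by Lemma~\ref{l:mild}. Apply~\eqref{eq:duh} with $t'=(t_0+t)/2$. By~\eqref{eq:S2},
\[
N_\ve\le Cm+C(t_1-t_0)^{\frac12-\frac d{2p}}N_\ve,
\]
where $C$ does not depend on $t_0,t_1$. If $t_1-t_0$ is small, the last term can be absorbed, and $N_\ve\le2Cm$. The claim follows with $I=(\frac{t_0+\hat t}2,t_1)$.
\end{proof}

\subsection{Space profile}\label{ssec:profile}

\begin{proof}[Proof of Theorem~\ref{t:profile}]
We have proved~\eqref{eq:upper}. Suppose that (ii) fails at $\hat t$. Then $g(\hat t,r_0)<g^-(r_0)$ for some $r_0<r_*$. Hence $f_\ve$ is uniformly bounded on $I\times\R^d$ for an open interval $I\ni\hat t$: use Proposition~\ref{p:crit} if $\hat t>\tau$, and~\eqref{eq:short} otherwise. It follows that $a=0$ on $I$ and, by~\ref{R2}, that $f$ is a bounded classical solution on $I\times\R^d$. Since $f(t)$ has mass $m>0$, the strong maximum principle gives $f>0$ there. As $h$ is smooth on $(0,\infty)$, Schauder estimates show that $f$ is smooth. This is~(i).
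\end{proof}

\section{Long-time behaviour}\label{sec:long}

From now on $\theta$ is the parameter in~\eqref{eq:min}, and
\[
M_{\min}(r)=\mu_{\min}(B_r)/c_d=\tilde m-\int_r^\infty g_\theta\,\dd\omega.
\]

\subsection{Two moving barriers}

\begin{proposition}[Convergence of the partial mass]\label{p:mass}
For every $r_0>0$ we have $M(t,r_0)\to M_{\min}(r_0)$ as $t\to\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: the upper barrier.}
Fix $\delta\in(0,1)$ and $R>r_0$, and let
\[
q=(1-\delta)g_\theta+\delta\,g_c/2.
\]
By convexity and~\eqref{eq:half}, there is $c>0$ such that $J_\ve[q]\le J[q]\le\delta J[g_c/2]\le-c$ on $(0,R]$, for all $\ve$. Given $t_1\ge\tilde m/c$, put $t_0=t_1-\tilde m/c$ and
\[
Q(t,r)=c(t_1-t)+\Big(\tilde m-\int_0^Rq\,\dd\omega\Big)_++\int_0^rq\,\dd\omega.
\]
Since $\partial_tQ=-c\ge J_\ve[q]$, this is a supersolution of~\eqref{eq:M} on $[t_0,t_1]\times[0,R]$. We have $Q\ge0$ at $r=0$, and $Q\ge\tilde m$ at $r=R$ and at $t=t_0$. So $M_\ve\le Q$ by Lemma~\ref{l:comp}. Evaluating at $(t_1,r_0)$ and letting $\ve\downarrow0$, we get
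\[
\limsup_{t\to\infty}M(t,r_0)\le\Big(\tilde m-\int_0^Rq\,\dd\omega\Big)_++\int_0^{r_0}q\,\dd\omega.
\]
As $\delta\to0$ and $R\to\infty$, the right-hand side tends to $M_{\min}(r_0)$.

\smallskip\noindent\emph{Step 2: the lower barrier.}
Fix $\delta\in(0,r_0)$. For $\sigma>\theta$ let
\[
p(r)=g_\sigma\big((r-\delta)_+\big).
\]
This function is bounded and $C^1$, with $p'=-(r-\delta)_+h(p)$. Therefore, for small $\ve$,
\[
J_\ve[p]=J[p]=r^{d-1}\min\{r,\delta\}\,h(p)>0.
\]
As $\sigma\downarrow\theta$, the integral $\int_0^\infty p\,\dd\omega$ increases to a limit greater than $\tilde m$. Indeed, the limit is infinite if $\theta=0$, and if $\theta>0$ then $g_\theta$ is strictly decreasing with $\int_0^\infty g_\theta\,\dd\omega=\tilde m$. So we can fix $\sigma>\theta$ and $\rho\in(0,\delta)$ such that $\int_\rho^Rp\,\dd\omega\ge\tilde m$ for all large $R$.

Take such an $R>r_0$ and let $c=\min_{[\rho,R]}J[p]>0$. Given $t_1\ge\tilde m/c$, put $t_0=t_1-\tilde m/c$ and
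\[
P(t,r)=\tilde m-KR^{-3}-c(t_1-t)-\int_r^Rp\,\dd\omega.
\]
For small $\ve$ we have $\partial_tP=c\le J_\ve[p]$, so $P$ is a subsolution on $[t_0,t_1]\times[\rho,R]$. We have $P\le0$ at $r=\rho$ and at $t=t_0$, and $P\le M_\ve$ at $r=R$ by~\eqref{eq:tail}. So $P\le M_\ve$ by Lemma~\ref{l:comp}. Evaluating at $(t_1,r_0)$, letting $\ve\downarrow0$ and using $g_\sigma\le g_\theta$, we get
\[
\liminf_{t\to\infty}M(t,r_0)\ge\tilde m-KR^{-3}-\int_{r_0}^\infty g_\theta(r-\delta)\,\dd\omega.
\]
As $R\to\infty$ and then $\delta\to0$, the right-hand side tends to $M_{\min}(r_0)$.
\end{proof}

\subsection{Relaxation to equilibrium}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By~\eqref{eq:rd} and~\ref{R2}, the set $\{f(t):t\ge1\}$ is relatively compact in $C^2_\loc(U)$. By Proposition~\ref{p:mass}, each limit point as $t\to\infty$ is an isotropic function with the same integrals over centred annuli as $f_{\min}$. Hence $f(t)\to f_{\min}$ in $C^2_\loc(U)$.

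From \eqref{eq:upper}, \eqref{eq:rd} and~\eqref{eq:tail} we have, for all $t>0$ and $R>0$,
\[
f(t,v)\le C\min\{|v|^{-2/\gamma},|v|^{-d}\},\qquad\int_{|v|>R}|v|^2f(t)\,\dd v\le C/R.
\]
Dominated convergence now gives $f(t)\to f_{\min}$ in $L^p$ for $1<p<\frac{\gamma d}2$ and in $L^1_\loc(\R^d)$. The tail bound upgrades the latter to convergence in $L^1_2$. In particular, $a(t)=m-\int f(t)$ tends to $\mu_{\min}(\{0\})$, and $\mu_t\to\mu_{\min}$ in total variation.

It remains to treat the term $\int\Phi(f)$ in $\mathcal H$. Let $\beta=\frac d{d+1}$. Since $|\Phi'(s)|\le\log(1+1/s)\le Cs^{\beta-1}$, the function $\Phi$ is $\beta$-H\"older continuous on $[0,\infty)$. By H\"older's inequality,
\[
\int_{\R^d}|\Phi(f(t))-\Phi(f_{\min})|\,\dd v\le C\|f(t)-f_{\min}\|_{L^1_2}^\beta\Big(\int_{\R^d}\jv^{-2d}\,\dd v\Big)^{1-\beta}\longrightarrow0.
\]
Thus $\mathcal H(\mu_t)\to\mathcal H(\mu_{\min})$.
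\end{proof}

\subsection{Concluding remark}

The restriction $d<2+\frac2\gamma$ enters Propositions~\ref{p:lim} and~\ref{p:mass} only through the upper barrier, which needs $r^dg_c^{\gamma+1}$ to stay away from zero as $r\to0$. This remains true at the endpoint $d=2+\frac2\gamma$, for instance when $d=4$ and $\gamma=1$. There the same proof gives $\mu_t\weakstar\mu_{\min}$ and $f(t)\to f_{\min}$ in $C^2_\loc(U)$. We make no claim about the space profile in that case.

\begin{thebibliography}{CCLR16}

\bibitem[BGT11]{BGT}
N.~Ben Abdallah, I.~M. Gamba and G.~Toscani.
On the minimization problem of sub-linear convex functionals.
\emph{Kinet. Relat. Models} 4 (2011), 857--871.

\bibitem[CCLR16]{CCLR}
J.~A. Ca\~nizo, J.~A. Carrillo, Ph.~Lauren\c{c}ot and J.~Rosado.
The Fokker--Planck equation for bosons in 2D: well-posedness and asymptotic behavior.
\emph{Nonlinear Anal.} 137 (2016), 291--305.

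\bibitem[CHR20]{CHR}
J.~A. Carrillo, K.~Hopf and J.~L. Rodrigo.
On the singularity formation and relaxation to equilibrium in 1D Fokker--Planck model with superlinear drift.
\emph{Adv. Math.} 360 (2020), 106883.

\bibitem[CLR09]{CLR}
J.~A. Carrillo, Ph.~Lauren\c{c}ot and J.~Rosado.
Fermi--Dirac--Fokker--Planck equation: well-posedness \& long-time asymptotics.
\emph{J. Differential Equations} 247 (2009), 2209--2234.

\bibitem[Hop24]{Hop}
K.~Hopf.
Singularities in $L^1$-supercritical Fokker--Planck equations: A qualitative analysis.
\emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 41 (2024), 357--403.
Statement numbers refer to arXiv:2107.08531.

\bibitem[Ish87]{Ish}
H.~Ishii.
A simple, direct proof of uniqueness for solutions of the Hamilton--Jacobi equations of eikonal type.
\emph{Proc. Amer. Math. Soc.} 100 (1987), 247--251.

\bibitem[JL92]{JL}
W.~J\"ager and S.~Luckhaus.
On explosions of solutions to a system of partial differential equations modelling chemotaxis.
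\emph{Trans. Amer. Math. Soc.} 329 (1992), 819--824.

\bibitem[KQ94]{KQ}
G.~Kaniadakis and P.~Quarati.
Classical model of bosons and fermions.
\emph{Phys. Rev. E} 49 (1994), 5103--5110.

\bibitem[LSU68]{LSU}
O.~A. Lady\v{z}enskaja, V.~A. Solonnikov and N.~N. Ural'ceva.
\emph{Linear and quasi-linear equations of parabolic type}.
American Mathematical Society, Providence, 1968.

\bibitem[PS20]{PS}
A.~Porretta and Ph.~Souplet.
Blow-up and regularization rates, loss and recovery of boundary conditions for the superquadratic viscous Hamilton--Jacobi equation.
\emph{J. Math. Pures Appl.} 133 (2020), 66--117.

\bibitem[Tos12]{Tos}
G.~Toscani.
Finite time blow up in Kaniadakis--Quarati model of Bose--Einstein particles.
\emph{Comm. Partial Differential Equations} 37 (2012), 77--87.

\end{thebibliography}

\end{document}
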